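\documentclass[12pt,leqno]{amsart}
\usepackage{amssymb}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand\R{\mathbb R}
\newcommand\M{\overline M}
\newcommand\ip[2]{\langle #1,#2\rangle}
\newcommand\inter{\operatorname{int}}

\begin{document}

\title{Lightlikeness preservers on Minkowski spaces of arbitrary dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider maps between Minkowski spaces which preserve lightlike separation in one direction, without assuming injectivity, surjectivity or any regularity. Mori and \v Semrl classified such maps in dimension four. Our main result is that their classification holds in every dimension $n\geq4$, with a target of any dimension. In dimension three it is false. It remains true there for Borel maps, and every preserver with somewhere dense range is a similarity. The proofs adapt a functional equation which Moln\'ar derived from the strength of a quantum effect along a ray.
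\end{abstract}

\maketitle

\section{Introduction and Statements of the Results}

The constancy of the speed of light singles out a relation between events. Let $M_n$ be $\R^n$ with the form
\[
\ip xy=x_0y_0-x_1y_1-\dots-x_{n-1}y_{n-1},\qquad Q(x)=\ip xx .
\]
Two points are \emph{coherent}, written $x\sim y$, if $Q(x-y)=0$. The points coherent with $x$ form the \emph{light cone} $C(x)$, and a line with null direction is a \emph{light line}. A map $\phi$ is a \emph{coherency preserver} if
\[
x\sim y\ \Longrightarrow\ \phi(x)\sim\phi(y).
\]

Alexandrov's fundamental theorem of chronogeometry says that, for $n\ge3$, a bijection of $M_n$ which preserves coherency in both directions is a Lorentz transformation followed by a dilation and a translation \cite{Al67,Al75}. See \cite{Ze,BH} for closely related theorems and \cite{PR} for a local version. Without bijectivity and the reverse implication, degenerate maps appear. Mori and \v Semrl \cite{MS} succeeded in classifying all coherency preservers of $M_4$, and also treated its compactification and certain subsets. Their long proof works with $2\times2$ complex Hermitian matrices. To our knowledge, the problem in the other dimensions has remained open. We show that their classification extends to all higher dimensions and fails in dimension three.

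Our method comes from Moln\'ar's paper \cite{Mo} on order preservers of Hilbert space effects. He attached a scalar function to each ray of rank-one effects, compared these functions through the strength of Busch and Gudder \cite{BG}, and solved the resulting functional equation. On $\mathbb C^2$ the effects form a causal diamond in $M_4$, and the strength of an effect along a ray records where the ray meets its light cone. So the equation survives when only coherency is preserved. The difficulty is that the unknown functions are no longer monotone or injective, as they are in the theory of order isomorphisms \cite{Mo,MSL,Se}. We replace monotonicity by an observation on cross ratios, which is valid precisely for $n\geq4$.

\emph{Throughout, $n\ge3$ and $m\geq3$.} The following is our main result. The case $n=m=4$ is the theorem of \cite{MS}, which is not used in the proof.

\begin{theorem}\label{T1}
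Let $n\geq4$ and let $\phi:M_n\to M_m$ be a coherency preserver. Then at least one of the following holds.
\begin{itemize}
\item[(i)] $\phi(x)=Lx+b$, where $L$ is linear and $\ip{Lx}{Ly}=\kappa\ip xy$ for a constant $\kappa>0$.
\item[(ii)] There is a point $r$ such that $\phi(M_n\setminus\{r\})$ lies in a light cone.
\item[(iii)] There is a light line $\ell$ such that $\phi(M_n\setminus\ell)$ lies in a light line.
\end{itemize}
\end{theorem}

The next result describes what happens in the remaining dimension.

\begin{theorem}\label{T2}
\begin{itemize}
\item[(a)] The conclusion of Theorem~\ref{T1} holds for every Borel measurable coherency preserver $M_3\to M_m$.
\item[(b)] There is a coherency preserver $M_3\to M_3$ which takes four values, each on a dense set, and satisfies none of {\rm(i)--(iii)}.
\item[(c)] A coherency preserver $M_3\to M_m$ whose range is somewhere dense is of the form {\rm(i)}.
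\end{itemize}
\end{theorem}

In particular, for every $n\ge3$ each surjective coherency preserver of $M_n$ is a similarity. For continuous maps, (ii) and (iii) just say that the range lies in one light cone; we claim no priority for this special case.

As in \cite{MS}, it is useful to compactify. Equip $V_n=\R\times M_n\times\R$ with the form
\[
\bigl((\xi,x,\eta)\,|\,(\xi',x',\eta')\bigr)=2\ip x{x'}-\xi\eta'-\eta\xi'
\]
of signature $(2,n)$, and let $\M_n$ be its projective null quadric. We identify $x\in M_n$ with $[1,x,Q(x)]$. Points of $\M_n$ are coherent if they are orthogonal, and the light lines are the projective lines contained in $\M_n$. This extends the earlier definitions. A map into $\M_m$ is \emph{standard} if it is induced by a linear map $V_n\to V_m$ which multiplies the form by a positive constant.

\begin{theorem}\label{T3}
Let $n\geq4$, let $U=M_n$ or $U=\M_n$, and let $\phi:U\to\M_m$ be a coherency preserver. Then $\phi$ is standard, or it maps the complement of a point into a light cone, or it maps the complement of a light line into a light line.
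\end{theorem}

There is also a local statement.

\begin{theorem}\label{T4}
Let $n\geq4$, let $U\subset M_n$ be open and connected, and let $\phi:U\to\M_m$ be a coherency preserver. If $\phi$ is not standard, then every nonempty open subset of $U$ contains a nonempty open set which is mapped into one light cone.
\end{theorem}

\section{Proofs}

We first fix notation and collect some elementary geometry. From now on, ``line'' means light line. Let $K$ be the closed future cone of $M_n$, and write $x\ll y$ if $y-x\in\inter K$. Put
\[
\Sigma=\Sigma_n=\{(1,\omega):\omega\in\R^{n-1},\ |\omega|=1\}.
\]
For $l,k\in\Sigma$ the number $\ip lk$ is half of their squared Euclidean distance.

The points of $\M_n\setminus M_n$ are $\infty=[0,0,1]$ and $[l;s]=[0,l,2s]$, where $l\in\Sigma$ and $s\in\R$. They form $C(\infty)$. For $x\in M_n$ and $s,s'\in\R$,
\[
x\sim[l;s]\iff\ip xl=s,\qquad\qquad [l;s]\sim[k;s']\iff l=k .
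\]
The line $x+\R l$ is completed by $[l;\ip xl]$. We put $[l;\infty]=\infty$ and $\infty\cdot l=[l;0]$. The translation by $x$ extends to a standard automorphism which fixes $\infty$ and sends $[l;s]$ to $[l;s+\ip xl]$.

\smallskip
(F1) \emph{A set of pairwise coherent points lies on a line. A point outside a line is coherent with exactly one point of that line.} This holds because $V_n$ has Witt index two. In particular, a point coherent with two distinct points of a line lies on it.

\smallskip
(F2) \emph{Let $x\not\sim y$ and $S(x,y)=C(x)\cap C(y)$. Then $S(x,y)$ is an $(n-2)$-sphere of pairwise noncoherent points, and every line through $x$ meets it once. If $z\ne x,y$, then $C(z)\cap S(x,y)$ is closed and nowhere dense in $S(x,y)$.} By Witt's theorem a standard automorphism takes $(x,y)$ to $(0,\infty)$. The assertions are then clear, since $S(0,\infty)=\{[l;0]:l\in\Sigma\}$. We call a line through $x$ \emph{generic} if it avoids finitely many specified closed nowhere dense subsets of the sphere of lines through $x$.

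\smallskip
(F3) Let
\[
D=K\cup\{[l;s]:l\in\Sigma,\ s\geq0\}\cup\{\infty\}
\]
be the closure of $K$. \emph{If $a\ll c$, there is a standard automorphism which takes $a$ to $0$, $c$ to $\infty$, and the diamond $(a+K)\cap(c-K)$ onto $D$. It takes $\infty$ to a point $e\in-\inter K$, and $\{x:x\ll c\}$ onto $e+\inter K$.} Indeed, translate $c$ to $0$, apply the inversion $x\mapsto-x/Q(x)$, which is an order isomorphism of $-\inter K$ onto $\inter K$, and translate again.

\begin{proposition}\label{P5}
Let $U\subset\M_n$ be open and connected. If a coherency preserver $\phi:U\to\M_m$ agrees with a standard map $T$ on a nonempty open set, then $\phi=T$ on $U$.
\end{proposition}

\begin{proof}
Let $W$ be the interior of the set where $\phi=T$, and suppose that $x\in U$ is coherent with a point of $W$. Since $W$ is open, two distinct lines $\ell_1,\ell_2$ through $x$ meet $W$, each in infinitely many points. By (F1), $\phi(x)$ lies on both $T(\ell_1)$ and $T(\ell_2)$. Hence $\phi(x)=T(x)$.

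The set of all such $x$ is open, as one sees by applying automorphisms close to the identity. So it equals $W$. Every point of $U$ has a neighbourhood in which any two points are joined by a chain of successively coherent points of $U$. Thus $W$ is also closed in $U$.
\end{proof}

\begin{proposition}\label{P6}
Let $O$ be $M_n$ or the interior of a diamond. If $\phi:O\to\M_m$ satisfies $\phi(x)\sim\phi(y)$ whenever $x\ll y$, then its range lies in a light cone.
\end{proposition}

\begin{proof}
By (F1) we may assume that $\phi(a)\not\sim\phi(c)$ for some $a,c\in O$. The set $O'=\{x\in O:a\ll x,\ c\ll x\}$ is mapped into $S(\phi(a),\phi(c))$. For $x,y\in O'$ there is $z\in O'$ with $x\ll z$ and $y\ll z$, so $\phi(x)=\phi(z)=\phi(y)$ by (F2). Thus $\phi$ has a constant value $p$ on $O'$. Every $x\in O$ satisfies $x\ll z$ for some $z\in O'$, whence $\phi(x)\sim p$.
\end{proof}

We call a coherency preserver \emph{normalized} if its domain contains $D$, $\phi(0)=0$ and $\phi(\infty)=\infty$. For such a map define $\sigma:\Sigma_n\to\Sigma_m$ by $\phi([l;0])=[\sigma(l);0]$. By (F1) there are functions $\alpha_l,\beta_l:\,]0,\infty[\,\to\R\cup\{\infty\}$ with
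\[
\phi(tl)=\beta_l(t)\sigma(l),\qquad \phi([l;s])=[\sigma(l);\alpha_l(s)]\qquad(s,t>0).
\]
Put $\alpha_l(0)=0$. The relation $x\sim[k;\ip xk]$ gives
\begin{equation}\label{E1}
\ip{\phi(x)}{\sigma(k)}=\alpha_k(\ip xk)\qquad\text{if $x\in K$ and $\phi(x)\in M_m$.}
\end{equation}
For $l\neq k$ and $t>0$, the relation $tl\sim[k;t\ip lk]$ gives
\begin{align}
\alpha_k(t\ip lk)=\ip{\sigma(l)}{\sigma(k)}\,\beta_l(t)\qquad&\text{if }\sigma(l)\ne\sigma(k),\label{E2}\\
\beta_l(t)=\infty\ \text{ or }\ \alpha_k(t\ip lk)=0\qquad&\text{if }\sigma(l)=\sigma(k).\label{E3}
\end{align}
Here \eqref{E2} includes the case in which both sides are $\infty$. It is the functional equation of \cite{Mo}, written in the coordinates of (F3).

Say that $F_1$ and $F_2$ are \emph{similar} if $F_2(s)=cF_1(ds)$ for some $c,d>0$ and all $s>0$. By \eqref{E2}, $\alpha_k$ and $\beta_l$ are similar whenever $\sigma(k)\ne\sigma(l)$. If $\sigma$ takes at least three values, then for any $l,l'$ there is $k$ with $\sigma(k)\neq\sigma(l),\sigma(l')$. In that case all the functions $\alpha_k,\beta_l$ are similar.

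We now solve the equation in the nondegenerate case. The appearance of a place of the field $\R$ in the proof is familiar from the theory of homomorphisms of projective planes \cite{Kl}.

\begin{proposition}\label{P7}
Let $\phi$ be normalized. Suppose that $\sigma$ takes at least three values and that some $\alpha_k$ takes a value in $\R\setminus\{0\}$. Then $\phi$ agrees on $K$ with a standard map.
\end{proposition}

\begin{proof}
By similarity there are a function $F$ with $F(1)=1$, numbers $d_k>0$, and nonzero numbers $c_k$, all of one sign, such that $c_k\alpha_k(s)=F(d_ks)$. Put $F(0)=0$, $\hat k=d_kk$ and $k^*=c_k\sigma(k)$. By \eqref{E1} and \eqref{E2},
\begin{align}
&\ip{\phi(x)}{k^*}=F(\ip x{\hat k})&&\text{if $x\in K$, $\phi(x)\in M_m$,}\label{E4}\\
&\phi(tl)\in M_m\iff F(\ip{tl}{\hat k})\neq\infty&&\text{if $t>0$, $\sigma(l)\neq\sigma(k)$.}\label{E5}
\end{align}

Let $v_i=t_il_i$ with $t_i>0$, $\phi(v_i)\in M_m$ and $\sigma(l_1)\ne\sigma(l_2)$. We claim that
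\begin{equation}\label{E6}
\phi(v_1+v_2)=\phi(v_1)+\phi(v_2).
\end{equation}
The points $v_1$, $v_1+v_2$ and $[l_2;\ip{v_1}{l_2}]$ lie on one line. By \eqref{E1}, the last of them is mapped to a point $[\sigma(l_2);s]$ with $s\in\R$. So $\phi(v_1+v_2)$ lies on the completed line $\phi(v_1)+\R\sigma(l_2)$. Likewise it lies on the completed line $\phi(v_2)+\R\sigma(l_1)$. These lines are distinct and meet at $\phi(v_1)+\phi(v_2)$, which proves \eqref{E6}.

Fix $k_1,k_2,k_3$ with distinct images under $\sigma$. Suppose that $F(p)$ and $F(q)$ are finite. Take multiples $v_1$ of $k_1$ and $v_2$ of $k_2$ with $\ip{v_1}{\hat k_3}=p$ and $\ip{v_2}{\hat k_3}=q$. Then \eqref{E4}--\eqref{E6} give
\begin{equation}\label{E7}
F(p+q)=F(p)+F(q)\qquad\text{if }F(p),F(q)\ne\infty.
\end{equation}

Since $\Sigma$ is connected, for every $r>0$ we can choose $l_r\in\Sigma$ with $\ip{l_r}{\hat k_2}=r\ip{l_r}{\hat k_1}>0$. Put
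\[
\psi(r)=\frac{\ip{\sigma(l_r)}{k_2^*}}{\ip{\sigma(l_r)}{k_1^*}}\in[0,\infty].
\]
The numerator and the denominator do not both vanish. Let $v$ be the multiple of $l_r$ with $\ip v{\hat k_1}=p$, so that $\ip v{\hat k_2}=pr$. Applying \eqref{E5} and \eqref{E4} to $v$, we obtain:
\begin{itemize}
\item[--] if $\psi(r)\neq\infty$ and $F(p)\ne\infty$, then $F(pr)=\psi(r)F(p)$;
\item[--] if $\psi(r)=\infty$ and $F(pr)\neq\infty$, then $F(p)=0$.
\end{itemize}
The choice $p=1$ shows that $F=\psi$. Hence $F\geq0$, and
\begin{equation}\label{E8}
F(pr)=F(p)F(r)\ \text{ if }F(p),F(r)\ne\infty,\qquad F(r)=\infty\ \Rightarrow\ F(1/r)=0 .
\end{equation}

We show that $F$ is finite. Given $r>0$, take an integer $N>r$. By \eqref{E8}, one of the numbers $r/(N-r)$ and $(N-r)/r$, call it $u$, has $F(u)\neq\infty$. Then $F(1+u)=1+F(u)\ne0$. So $F$ is finite at $1/(1+u)$, and therefore also at $u/(1+u)$. One of these two numbers is $r/N$. Since $F(N)=N$, it follows that $F(r)$ is finite. Now $F$ is additive and nonnegative with $F(1)=1$. Hence $F(s)=s$ for all $s$.

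By \eqref{E5}, $\phi(tl)\in M_m$ for all $t>0$ and $l\in\Sigma$. For $l\ne k$ we have $\ip{\phi(l)}{k^*}=\ip l{\hat k}>0$, so $\phi(l)\neq0$ and $\sigma$ is injective. Every interior point of $K$ is a sum of two nonparallel null vectors of $K$. By \eqref{E6}, $\phi(K)$ therefore lies in the span $Y$ of the vectors $k^*$. This space contains a timelike vector, so the form is nondegenerate on it. The identities $\ip{\phi(x)}{k^*}=\ip x{\hat k}$ now show that $\phi$ agrees on $K$ with a linear map $L:M_n\to Y$.

The quadratic form $Q(Lx)$ vanishes on the null cone, so it equals $\kappa Q(x)$ for some $\kappa$. We have $\kappa\ne0$, because $\ip{Ll}{Lk}\neq0$ for $l\ne k$. Comparing signatures gives $\kappa>0$. Thus $L$ is induced by the map $(\xi,x,\eta)\mapsto(\xi,Lx,\kappa\eta)$ and is standard.
\end{proof}

The dimension enters only through the next statement.

\begin{proposition}\label{P8}
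Let $\Sigma_n$ be the disjoint union of two sets $A$ and $B$, each with at least two points. Assume that $n\geq4$, or that $n=3$ and $A$ is a Borel set. Then the cross ratios
\begin{equation}\label{E9}
\frac{\ip l{k'}\ip{l'}k}{\ip lk\ip{l'}{k'}}\qquad(l,l'\in A,\ k,k'\in B)
\end{equation}
generate the multiplicative group $]0,\infty[$.
\end{proposition}

\begin{proof}
Let $G$ be the group they generate. Project $\Sigma_n$ stereographically onto $\R^{n-2}$ from a point of $A$, and keep the names $A,B$ for the images. Taking the pole as $l'$, we find that
\begin{equation}\label{E10}
|x-k'|^2/|x-k|^2\in G\qquad(x\in A,\ k,k'\in B).
\end{equation}
Fix distinct $k,k'\in B$.

Let $n\geq4$ and suppose that $G$ is a proper subgroup. Then $G$ contains no interval. After a translation we may assume that $0\in A$. There are infinitely many $\rho>0$ with $\rho^2/|k|^2\notin G$. For each of them, \eqref{E10} with $x=0$ shows that the sphere $|x|=\rho$ misses $B$, so it lies in $A$. This sphere is connected, since $n-2\geq2$. Hence the quotient in \eqref{E10} has a constant value $\lambda$ on it. Expanding $|x-k'|^2=\lambda|x-k|^2$, we get first $k'=\lambda k$, so that $\lambda\ne1$, and then $\rho^2=|k||k'|$. This allows only one value of $\rho$, a contradiction.

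Let $n=3$. The statement is symmetric in $A$ and $B$, so we may assume that $A$ has positive measure. By \eqref{E10}, $G$ contains a measurable set of positive measure. Steinhaus' theorem gives $G=\,]0,\infty[$.
\end{proof}

\begin{proposition}\label{P9}
Let $\phi$ be normalized. Assume that $n\geq4$, or that $n=3$ and $\sigma$ is Borel measurable. Then one of the following holds.
\begin{itemize}
\item[(A)] $\phi$ agrees on $K$ with a standard map.
\item[(B)] $\sigma$ is constant on $\Sigma\setminus\{b\}$ for some $b\in\Sigma$.
\item[(C)] Case {\rm(B)} fails, and the functions $\alpha_l,\beta_l$ are either all identically $\infty$ or all identically $0$.
\end{itemize}
\end{proposition}

\begin{proof}
Assume that (B) fails. Let $A$ be a fibre of $\sigma$ with at least two points or, if $\sigma$ is injective, any two-point set. Then $B=\Sigma\setminus A$ has at least two points, and $\sigma(A)\cap\sigma(B)=\emptyset$.

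Call $g>0$ a \emph{multiplier} of a function $F$ if $F(gs)=cF(s)$ for some $c>0$ and all $s>0$. The multipliers form a group, and similar functions have the same group. The functions $\beta_l$ $(l\in A)$ and $\alpha_k$ $(k\in B)$ are all similar. By \eqref{E2}, for $l\in A$ and $k,k'\in B$ the function $\alpha_k$ is a positive multiple of
\[
s\mapsto\alpha_{k'}\bigl(s\ip l{k'}/\ip lk\bigr).
\]
Comparing this for $l$ and $l'$, we see that every number \eqref{E9} is a multiplier. By Proposition~\ref{P8}, every positive number is a multiplier. The same applies with $A$ and $B$ interchanged. Hence each of the functions $\alpha_l,\beta_l$ is of one of three types: it is identically $0$, it is identically $\infty$, or all its values lie in $\R\setminus\{0\}$.

If $\sigma$ takes at least three values, all the functions have the same type. The third type gives (A) by Proposition~\ref{P7}, and the other two give (C).

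If $\sigma$ takes two values, then $A$ and $B$ are its fibres. Let $\tau_1$ be the common type of $\beta_l$ and $\alpha_k$, and $\tau_2$ that of $\beta_k$ and $\alpha_l$, where $l\in A$ and $k\in B$. Applying \eqref{E3} in $A$, we get $\tau_1=\infty$ or $\tau_2=0$. Applying it in $B$, we get $\tau_2=\infty$ or $\tau_1=0$. So both types are $\infty$ or both are $0$.
\end{proof}

We are ready to prove the classification. The argument also covers $n=3$ when $\phi$ is Borel measurable.

\begin{proof}[Proof of Theorem~\ref{T3}]
We may assume that the range does not lie in a light cone. Then there are $a,c\in U$ with $\phi(a)\not\sim\phi(c)$. If $U=M_n$, Proposition~\ref{P6} allows us to take $a\ll c$. By (F2) and (F3), after composing with standard automorphisms we may assume that $\phi$ is normalized, and that
\[
U=\M_n\qquad\text{or}\qquad U=\M_n\setminus C(e),\quad e\in-\inter K .
\]
A line which meets $U$ has at most one point outside $U$. Moreover, if $x,y\in U$ and $x\not\sim y$, then by (F2) a generic line through $x$ meets $C(y)$ in a point of $U$.

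We go through the cases of Proposition~\ref{P9}. In case (A), $\phi$ is standard by Proposition~\ref{P5}.

\smallskip
\emph{Case} (B). Let $d$ be the value of $\sigma$ off $b$, and put $p=[d;0]$. Let $\ell_0,\ell_\infty$ be the lines which join $[b;0]$ to $0$ and to $\infty$. Let $\Lambda_0,\Lambda_\infty$ be the lines which join $p$ to $0$ and to $\infty$ in $\M_m$. By (F1),
\[
\phi\bigl(U\cap C(0)\setminus\ell_0\bigr)\subset\Lambda_0,\qquad
\phi\bigl(U\cap C(\infty)\setminus\ell_\infty\bigr)\subset\Lambda_\infty .
\]
Put $E=\{x\in U:\phi(x)\not\sim p\}$.

First, $E\subset\ell_0\cup\ell_\infty$. For points of $C(0)\cup C(\infty)$ this follows from the last display. For any other $x\in U$, a generic line through $x$ meets $C(0)$ at a point $y\in U\setminus\ell_0$ and $C(\infty)$ at a point $w\in U\setminus\ell_\infty$. The points $\phi(y)\in\Lambda_0$ and $\phi(w)\in\Lambda_\infty$ are coherent, so by (F1) one of them is $p$. Thus $\phi(x)\sim p$.

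Let $v\in E$, and let $\ell$ be a line through $v$ other than $\ell_0,\ell_\infty$. Then $\phi(U\cap\ell)$ lies on a line through $\phi(v)$, and that line has only one point coherent with $p$. Hence $\phi$ has a constant value $\lambda(\ell)$ on $U\cap\ell\setminus E$. This value satisfies
\[
\lambda(\ell)\sim p,\qquad\lambda(\ell)\sim\phi(v),\qquad\lambda(\ell)\ne p .
\]

Next we show that $E$ is contained in one of $\ell_0,\ell_\infty$. Otherwise there are $v_0\in E\cap\ell_0$ and $v_\infty\in E\cap\ell_\infty$, both different from $[b;0]$. By (F1) we have $v_0\not\sim v_\infty$, $v_0\not\sim\infty$ and $v_\infty\not\sim0$. Choose a point $u\in U\cap S(v_0,v_\infty)$, $u\neq[b;0]$, such that the line $v_0u$ meets $C(\infty)$ at a point $w\in U$ and the line $v_\infty u$ meets $C(0)$ at a point of $U$. A generic $u$ will do. The line $v_0u$ meets $\ell_0\cup\ell_\infty$ only at $v_0$, so
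\[
\phi(u)=\lambda(v_0u)=\phi(w)\in\Lambda_\infty .
\]
In the same way $\phi(u)\in\Lambda_0$. Hence $\lambda(v_0u)=p$, a contradiction.

So $E\subset\ell$, where $\ell$ is $\ell_0$ or $\ell_\infty$. If $E$ has at most one point, we have the second alternative of the theorem. Otherwise take distinct $v_1,v_2\in E$. For \emph{every} line $\ell_i\neq\ell$ through $v_i$, the argument above shows that $\phi$ has a constant value $\lambda(\ell_i)$ on $U\cap\ell_i\setminus\{v_i\}$, with the three properties displayed. By (F1), the lines $\ell_1,\ell_2$ are disjoint and coherency defines a bijection between them. All but finitely many of the corresponding pairs lie in $U\setminus\ell$. Therefore $\lambda(\ell_1)\sim\lambda(\ell_2)$.

Fix $\ell_2$, and let $\Lambda$ be the line through $p$ and $\lambda(\ell_2)$. Every $\lambda(\ell_1)$ lies on $\Lambda$ and is coherent with $\phi(v_1)\notin\Lambda$. So all of them equal one point $p_1\in\Lambda\setminus\{p\}$. In other words, $\phi=p_1$ on $U\cap C(v_1)\setminus\ell$. Every $x\in U\setminus\ell$ belongs to this set or, by (F2), is coherent with a point of it. Thus $\phi(x)$ is coherent with both $p$ and $p_1$. It follows that $\phi(U\setminus\ell)\subset\Lambda$, which is the third alternative.

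\smallskip
\emph{Case} (C). The automorphism $[\xi,x,\eta]\mapsto[\eta,x,\xi]$ preserves $D$ and $-\inter K$. It interchanges $0$ with $\infty$ and $tl$ with $[l;1/(2t)]$, and it fixes $[l;0]$. Conjugating $\phi$ by these automorphisms of $\M_n$ and $\M_m$ interchanges the two possibilities in (C). So we may assume that
\begin{equation}\label{E11}
\phi(tl)=[\sigma(l);0],\qquad\phi([l;s])=\infty\qquad(s,t>0,\ l\in\Sigma).
\end{equation}
We prove that $\phi(y)\sim\infty$ for every $y\in U\setminus\{0\}$. This is clear for $y\in C(\infty)$. If $y\in M_n\setminus(-K)$, then $\ip yk>0$ for some $k\in\Sigma$, and we use $y\sim[k;\ip yk]$.

Finally, let $y\in-K$, $y\ne0$. Choose $k\in\Sigma$ not parallel to $y$. The line $y+tk$ leaves $-K$ at a parameter $t_0\geq0$, in a point $-\rho l_0$ with $\rho>0$ and $l_0\in\Sigma$. For $t>t_0$ we have $Q(y+tk)<0$. Since (B) fails, there are $l_1,l_2\neq l_0$ with $\sigma(l_1)\ne\sigma(l_2)$. For a suitable $t$ slightly larger than $t_0$, the point $x=y+tk$ satisfies
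\[
x\in U,\qquad Q(x)<0,\qquad\ip x{l_1}<0,\qquad\ip x{l_2}<0 .
\]
Then $x\sim t_il_i$, where $t_i=Q(x)/(2\ip x{l_i})>0$. By \eqref{E11}, $\phi(x)$ is coherent with $[\sigma(l_1);0]$ and $[\sigma(l_2);0]$. It is also coherent with $\infty$, because $x\notin-K$. So it lies on two distinct lines through $\infty$, that is, $\phi(x)=\infty$. Hence $\phi(y)\sim\infty$, and the second alternative holds.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T1} and Theorem~\ref{T2}{\rm(a)}]
It remains to translate the three alternatives for a map with values in $M_m$.

Suppose that $\phi$ is induced by $T:V_n\to V_m$. The first coordinate of $T(1,x,Q(x))$ has the form $\xi+\ip xv+\eta Q(x)$ and never vanishes. Since $Q$ is indefinite, $\eta=0$ and $v=0$. Write $T(0,x,0)=(0,Lx,*)$ and $T(0,0,1)=(0,w,*)$. Then $L$ multiplies the form by a positive constant, and $w$ is null and orthogonal to the range of $L$. That range contains a timelike vector, so $w=0$. This gives (i).

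Suppose that $\phi(M_n\setminus\{r\})$ lies in a cone whose vertex is not in $M_m$. Then it lies in a hyperplane $\ip yk=s$ with $k\in\Sigma_m$, in which coherent points differ by multiples of $k$. By (F2), any two points of $M_n\setminus\{r\}$ are coherent with a common point of this set. So the image lies on one line, and hence in a light cone of $M_m$. This gives (ii), and the third alternative gives (iii).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T4}]
Take an open diamond $O$ in the given open set. If Proposition~\ref{P6} applies to $O$, we are done. Otherwise there are $a\ll c$ in $O$ with $\phi(a)\not\sim\phi(c)$. Normalize $\phi$ by (F2) and (F3), and apply Proposition~\ref{P9}.

Case (A) is excluded by Proposition~\ref{P5}. Every line through a point of $\inter K$ meets $C(0)$ and $C(\infty)$ in points $tl$ and $[k;s]$ with $t,s>0$. In case (B), the first step of the corresponding argument above therefore gives $\phi(\inter K)\subset C(p)$. In case (C), $\phi(\inter K)$ lies in $C(\infty)$ or in $C(0)$.
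\end{proof}

\begin{proof}[Proof of Theorem~\ref{T2}{\rm(b)}]
We use a colouring by means of a valuation, an idea of Monsky \cite{Mon}; see also Hales and Straus \cite{HS}. Let $\nu$ be an extension of the $2$-adic absolute value to $\R$. Such extensions exist by the axiom of choice. Choose linear coordinates $x=(u,v,w)$ on $M_3$ with $Q(x)=uv-w^2$, and put $\|x\|=\max\{\nu(u),\nu(v),\nu(w)\}$. Partition $M_3$ into the sets
\begin{align*}
X_0&=\{\|x\|\le1\},\\
X_1&=\{\|x\|>1,\ \nu(Q(x))\le\|x\|,\ \nu(u)\geq\nu(v)\},\\
X_2&=\{\|x\|>1,\ \nu(Q(x))>\|x\|\},\\
X_3&=\{\|x\|>1,\ \nu(Q(x))\le\|x\|,\ \nu(u)<\nu(v)\}.
\end{align*}
On $X_1$ we have $\|x\|=\nu(u)$, and on $X_3$ we have $\|x\|=\nu(v)>\nu(w)$. Indeed, otherwise $\nu(Q(x))=\nu(w)^2=\|x\|^2>\|x\|$.

Let $x=(u,v,w)$ and $y=(u',v',w')$ be coherent, so that
\[
Q(x)+Q(y)=uv'+vu'-2ww'.
\]
If $x\in X_0$, this gives $\nu(Q(y))\le\max\{1,\|y\|\}$, and hence $y\notin X_2$. If $x\in X_1$ and $y\in X_3$, the term $uv'$ strictly dominates the right-hand side, whose absolute value is then $\|x\|\|y\|$. But the left-hand side has absolute value at most $\max\{\|x\|,\|y\|\}$, which is smaller. So no point of $X_1$ is coherent with a point of $X_3$.

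In the original coordinates put
\[
p_0=(0,0,0),\quad p_1=(1,1,0),\quad p_2=(2,0,0),\quad p_3=(1,-1,0).
\]
The only noncoherent pairs among these points are $p_0,p_2$ and $p_1,p_3$. Hence the map which equals $p_j$ on $X_j$ is a coherency preserver.

In the coordinates $(u,v,w)$, the sets $X_1,X_2,X_3$ contain $(\frac12,0,0)$, $(\frac12,\frac12,0)$ and $(0,\frac12,0)$, respectively. Each $X_j$ is invariant under translation by $X_0$. The set $X_0$ is dense, as it contains all vectors whose coordinates are rationals with odd denominators. So all four sets are dense, and deleting a point or a line does not change the range. By (F2), no light cone contains all four $p_j$. Thus (i)--(iii) all fail.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T2}{\rm(c)}]
Assume that $\phi$ is not standard. By a \emph{section} we mean the part of $\M_m$ which lies in a hyperplane of $V_m$. Every light cone is a section, and every section is closed and nowhere dense. We claim that, for each $c\in M_3$, the image of $\{x:x\ll c\}$ lies in a union of three sections.

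This is clear if the image lies in $C(\phi(c))$. Otherwise choose $a\ll c$ with $\phi(a)\not\sim\phi(c)$ and normalize. The domain becomes $U=\M_3\setminus C(e)$, and the set in question becomes $e+\inter K$.

Suppose that $\sigma$ takes its values in $\{d_1,d_2\}$, and put $p_i=[d_i;0]$. Since $\dim V_m\geq5$, some section $H$ contains $0,\infty,p_1,p_2$. The set $U\cap(C(0)\cup C(\infty))$ is mapped into the lines joining $0$ and $\infty$ to $p_1$ and $p_2$, and these lie in $H$. For any other $x\in U$, a generic line through $x$ meets $C(0)$ and $C(\infty)$ at points $y,w\in U$. If $\phi(y)\ne\phi(w)$, then $\phi(x)$ lies on the line through these two points, hence in $H$. If $\phi(y)=\phi(w)$, this point is $p_1$ or $p_2$. So the range lies in $H\cup C(p_1)\cup C(p_2)$.

Suppose that $\sigma$ takes at least three values. Let $x\in e+\inter K$ be a point with $\phi(x)\in M_m$. Then $x+D\subset U$, and by (F1),
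\[
\phi([l;\ip xl])=[\sigma(l);\ip{\phi(x)}{\sigma(l)}]\qquad(l\in\Sigma).
\]
Hence $\phi_x(y)=\phi(x+y)-\phi(x)$ defines a normalized map on $D$ with the same $\sigma$. Fix $k\in\Sigma$, and put $s=\ip xk$ and $\gamma=\ip{\phi(x)}{\sigma(k)}$. Assume that $\gamma\neq0$, so that $s\neq0$. If $s>0$, Proposition~\ref{P7} applies to $\phi$. If $s<0$, it applies to $\phi_x$, because $\phi_x([k;-s])=[\sigma(k);-\gamma]$. In both cases $\phi$ is standard by Proposition~\ref{P5}, a contradiction. Thus $\gamma=0$, and $\phi(e+\inter K)\subset C(\infty)\cup C([\sigma(k);0])$. The claim is proved.

Return to the original coordinates. Let $P_j$ be the space of cubic forms on $V_m$ which vanish on the image of $\{x:x\ll(j,0,0)\}$. These finite-dimensional spaces decrease with $j$, so they are eventually constant. Each of them contains a product of three nonzero linear forms. Hence one such product vanishes on the whole range, and the range is nowhere dense.
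\end{proof}

We close by noting that the exceptional sets in Theorem~\ref{T1} cannot be omitted; the following examples are of the kind found in \cite{MS}. Choose $z\in M_m$ with $Q(z)>0$ and any map $s:\Sigma_n\to S(0,z)$. Send $0$ to $z$, send $tl$ to $s(l)$ for $t\ne0$, and send all other points to $0$. This is a preserver of type (ii). For type (iii), fix a line $\ell$, any real function $h$ on its completion, and distinct $k_1,k_2\in\Sigma_m$. For $x\notin\ell$ let $\pi(x)$ be the point of the completed line which is coherent with $x$. Put $\phi(x)=h(x)k_1+k_2$ on $\ell$, and $\phi(x)=h(\pi(x))k_1$ elsewhere.

Finally, the $2\times2$ Hermitian matrices over the reals, the complex numbers, the quaternions and the octonions form $M_3$, $M_4$, $M_6$ and $M_{10}$, with $A\sim B$ meaning $\det(A-B)=0$. The classification therefore holds for the last three of these spaces and fails for the first. In the real case Theorem~\ref{T2}(c) restricts the range of a non-measurable degenerate preserver, but we have not obtained a complete list of such maps.

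\end{document}
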